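\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\Dini}{\mathrm{Dini}}

\begin{document}

\title[Variational Calder\'on--Zygmund operators]
{A short proof of the $L^2$ jump and variational inequalities
for Calder\'on--Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Hong on the $L^2$ jump and
variational inequalities for truncated singular integrals whose kernels, not
necessarily of convolution type, have mean zero on annuli in each variable.
One elementary estimate at a single scale controls the short variation and
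also shows that the dyadic truncations are an absolutely convergent sum of
dyadic martingales. The only outside result used is L\'epingle's inequality,
and the jump estimate does not need it. A regrouping of the martingales
weakens the hypothesis $\|\omega^{1/2}\|_{\Dini}<\infty$ to the classical Dini
condition.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $K$ be a complex-valued kernel defined off the diagonal of
$\R^n\times\R^n$, with
\begin{equation}\label{size}
|K(x,y)|\lesssim |x-y|^{-n}.
\end{equation}
For $f\in L^2(\R^n)$, the truncated singular integrals
\[
T_tf(x):=\int_{|x-y|>t}K(x,y)f(y)\,dy,\qquad t>0,
\]
converge absolutely, depend continuously on $t$, and tend to zero as
$t\to\infty$. We write $\mathcal Tf=\{T_tf\}_{t>0}$. The $q$-variation of a
family $\mathcal F=\{F_t\}$ of functions, indexed by a subset of $\R$, is
\[
V_q(\mathcal F)(x):=\sup_{t_0<\dots<t_N}
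\Big(\sum_{l=1}^N|F_{t_l}(x)-F_{t_{l-1}}(x)|^q\Big)^{1/q},
\]
with the usual change when $q=\infty$. In particular,
$\sup_t|T_tf|\le V_\infty(\mathcal Tf)$. The jump function
$N_\lambda(\mathcal F)(x)$ is the supremum of those $N$ for which some
$t_0<\dots<t_N$ satisfy $|F_{t_l}(x)-F_{t_{l-1}}(x)|>\lambda$ for
$1\le l\le N$.

Inequalities for these quantities originate in martingale theory
\cite{Lep,PX} and in ergodic theory \cite{Bou,JKRW,JRW}. For singular
integrals they begin with the Hilbert transform \cite{CJRW1}. They were then
extended to homogeneous kernels \cite{CJRW2,JSW}, to other convolution kernels
\cite{MST}, and to odd kernels on Lipschitz graphs \cite{MT}. For general
kernels, weighted results such as \cite{HLP,MTX} take an unweighted variational
bound as a hypothesis. Chen and Hong \cite{CH} proved such a bound under the
following two conditions.

The first condition is that, whenever $2|h|\le|x-y|$,
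\begin{equation}\label{smooth}
|K(x+h,y)-K(x,y)|+|K(x,y+h)-K(x,y)|
\lesssim\frac{\omega(|h|/|x-y|)}{|x-y|^n}.
\end{equation}
Here $\omega$ is a modulus of continuity, that is, a nondecreasing subadditive
function on $[0,\infty)$ with $\omega(0)=0$, and
$\|\omega\|_{\Dini}:=\int_0^1\omega(t)\,\frac{dt}t<\infty$. The second
condition is that, for all $0<s\le t<\infty$,
\begin{equation}\label{cancel}
\int_{s\le|x-y|\le t}K(x,y)\,dy=\int_{s\le|x-y|\le t}K(x,y)\,dx=0.
\end{equation}

Our purpose is to give a short proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.1]{CH}}]\label{main}
Suppose that $K$ satisfies \eqref{size}, \eqref{smooth} and \eqref{cancel}.
Then for every $f\in L^2(\R^n)$,
\begin{equation}\label{jump}
\sup_{\lambda>0}\big\|\lambda\sqrt{N_\lambda(\mathcal Tf)}\big\|_{L^2}
\lesssim\big(1+\|\omega^{1/2}\|_{\Dini}^2\big)\|f\|_{L^2},
\end{equation}
and for $2<q\le\infty$,
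\begin{equation}\label{var}
\|V_q(\mathcal Tf)\|_{L^2}
\lesssim\big(1+\|\omega^{1/2}\|_{\Dini}^2\big)\|f\|_{L^2}.
\end{equation}
\end{theorem}

With one more paragraph of argument the square root can be removed. We have not
found this improvement in the literature. It covers, for instance, moduli that
behave like $(\log\frac1t)^{-\beta}$ near $0$ with $1<\beta\le2$, for which
Theorem \ref{main} gives no information.

\begin{theorem}\label{dini}
Under the same hypotheses, \eqref{jump} and \eqref{var} hold with
$1+\|\omega\|_{\Dini}$ in place of $1+\|\omega^{1/2}\|_{\Dini}^2$.
\end{theorem}

The proof in \cite{CH} first establishes a $T1$ type theorem for the limiting
operator $T$. It then splits each dyadic truncation, as in \cite{DR}, into a
mollification of $Tf$ and two errors. Each error requires its own kernel
estimates and its own square function bound, and the short variation requires
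a further argument.

We use neither $T$ nor this splitting. Let $\sigma_j=T_{2^j}-T_{2^{j+1}}$, and
let $\D_k$ be the dyadic martingale difference at scale $2^k$. Our observation
is that, for fixed integers $a$ and $b$, the functions
\[
\D_{j+a}\,\sigma_j\,\D_{j+b}f,\qquad j\in\Z,
\]
are the differences of a martingale. Summing over $a$ and $b$ expresses the
dyadic truncations as a sum of martingales, with no error term. The norms of
these martingales and the short variation are both controlled by Lemma
\ref{scale}, which is the only kernel estimate in the paper.

The ingredients have the following sources. The separation into dyadic and
short variations is standard; see \cite[Lemma 1.3]{JSW}. Testing on dyadic
martingale differences, with interior and boundary cubes treated separately, is
the method of \cite{JKRW,JRW} for ergodic averages; see also \cite{JSW,MT}.
Expanding a singular integral along diagonals of its Haar matrix goes back to
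Figiel \cite{Fig}. The stopping argument in Lemma \ref{mart} is that of Pisier
and Xu \cite{PX}, and the fact that jump bounds can be summed is due to Mirek,
Stein and Zorin-Kranich \cite{MSZ}; we prove what we need of both. The
regrouping used for Theorem \ref{dini} is a martingale version of the one in
Li's $T1$ theorem under the Dini condition \cite[Section 2]{Li}. Blocks of
doubling length were used earlier in \cite{HRT}.

Section \ref{s2} contains the two lemmas on which everything rests. Theorem
\ref{main} is proved in Sections \ref{s3} and \ref{s4}, which treat the dyadic
truncations and the short variation respectively. Section \ref{s5} proves
Theorem \ref{dini} and is not needed for Theorem \ref{main}.

\smallskip

\noindent{\bf Notation}. Constants implied by $\lesssim$ depend only on $n$, on
the constants in \eqref{size} and \eqref{smooth}, and, in estimates of $V_q$,
on $q$. An unmarked norm $\|\cdot\|$ is the operator norm on $L^2(\R^n)$. Let
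$\E_k$ be the operator of averaging over the dyadic cubes of side $2^k$, and
put $\D_k=\E_k-\E_{k+1}$. The $\D_k$ are mutually orthogonal projections, and
$\sum_k\D_k=I$ strongly on $L^2$. Finally, set
\[
\eta_m:=\omega(2^{-|m|})+2^{-|m|/2},\qquad m\in\Z.
\]
Since $\omega(2^{-m})\le2\omega(t)$ for $2^{-m-1}\le t\le 2^{-m}$, we have
\begin{equation}\label{eta}
\sum_{m\in\Z}\eta_m\lesssim1+\|\omega\|_{\Dini},\qquad
\sum_{m\in\Z}\eta_m\le\Big(\sum_{m\in\Z}\eta_m^{1/2}\Big)^2
\lesssim1+\|\omega^{1/2}\|_{\Dini}^2.
\end{equation}

\section{Two key lemmas}\label{s2}

The first lemma concerns the variation within one dyadic scale,
\[
V_{2,j}g:=V_2\big(\{T_tg\}_{2^j\le t\le2^{j+1}}\big),\qquad j\in\Z.
\]

\begin{lemma}\label{scale}
Let $j\in\Z$ and let $m\ge0$ be an integer. Suppose that $g\in L^2(\R^n)$
either
\begin{itemize}
\item[(a)] has mean zero on every dyadic cube of side $2^{j-m}$, or
\item[(b)] is constant on every dyadic cube of side $2^{j+m}$.
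\end{itemize}
Then $\|V_{2,j}g\|_{L^2}\lesssim\eta_m\|g\|_{L^2}$.
\end{lemma}

\begin{proof}
The hypotheses on $K$ are invariant under
$K(x,y)\mapsto2^{jn}K(2^jx,2^jy)$, so we may take $j=0$. By \eqref{size} and
the Cauchy--Schwarz inequality, every $g\in L^2$ satisfies
\begin{equation}\label{trivial}
V_{2,0}g(x)^2\lesssim\int_{|x-y|\le2}|g(y)|^2\,dy,
\qquad\text{and hence}\qquad \|V_{2,0}g\|_{L^2}\lesssim\|g\|_{L^2}.
\end{equation}

(a) The cubes have diameter $\delta=\sqrt n\,2^{-m}$. If $\delta>1$, then
$\eta_m\gtrsim1$ and \eqref{trivial} suffices, so let $\delta\le1$. Fix $x$ and
an annulus $\Omega=\{y:s<|x-y|\le t\}$ with $1\le s<t\le2$. Let $\Omega'$ be
the union of the cubes contained in $\Omega$. On such a cube, with center $c$,
the mean zero condition lets us replace $K(x,y)$ by $K(x,y)-K(x,c)$, which is
$O(\omega(\delta))$ by \eqref{smooth}. The set $\Omega\setminus\Omega'$ lies
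within distance $\delta$ of the two boundary spheres, so it has measure
$O(\delta)$. Therefore
\[
|T_sg(x)-T_tg(x)|
\lesssim\omega(\delta)\int_{\Omega'}|g|+\int_{\Omega\setminus\Omega'}|g|
\lesssim\big(\omega(\delta)+\delta^{1/2}\big)
\Big(\int_\Omega|g|^2\Big)^{1/2}.
\]
By subadditivity, $\omega(\delta)+\delta^{1/2}\lesssim\eta_m$. Squaring and
summing over disjoint annuli gives
$V_{2,0}g(x)^2\lesssim\eta_m^2\int_{|x-y|\le2}|g(y)|^2\,dy$. Now integrate in
$x$.

(b) Let $Z$ be the set of points within distance $4$ of the boundary of some
dyadic cube of side $2^m$. If the ball $\{y:|x-y|\le2\}$ lies in one such cube,
then $V_{2,0}g(x)=0$ by \eqref{cancel}. Otherwise the ball lies in $Z$. Thus the
pointwise bound in \eqref{trivial} gives
\[
\|V_{2,0}g\|_{L^2}^2\lesssim\int_Z|g|^2\lesssim2^{-m}\|g\|_{L^2}^2,
\]
because $g$ is constant on each cube $Q$ and $|Z\cap Q|\lesssim2^{-m}|Q|$.
\end{proof}

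The second lemma does not involve $K$. We use L\'epingle's inequality
\cite{Lep} (see also \cite{PX}): for $2<q\le\infty$, every martingale $\{M_k\}$
on a probability space satisfies
$\|V_q(\{M_k\})\|_{L^2}\le C_q\sup_k\|M_k\|_{L^2}$. Applying it to
$\{\E_kh\}_{|k|\le L}$ on each dyadic cube of side $2^L$, summing the squares
over the cubes, and letting $L\to\infty$, we obtain
\begin{equation}\label{lep}
\|V_q(\{\E_kh\}_{k\in\Z})\|_{L^2}\lesssim\|h\|_{L^2},\qquad h\in L^2(\R^n).
\end{equation}

\begin{lemma}\label{mart}
Let $\{h_\alpha\}$ be a countable family with
$A:=\sum_\alpha\|h_\alpha\|_{L^2}<\infty$, let $k_\alpha:\Z\to\Z$ be
nondecreasing maps, and put
\begin{equation}\label{F}
F_j:=\sum_\alpha\E_{k_\alpha(j)}h_\alpha,\qquad j\in\Z.
\end{equation}
\begin{itemize}
\item[(i)] For $2<q\le\infty$ we have $\|V_q(\{F_j\})\|_{L^2}\lesssim A$.
\item[(ii)] For each $\mu>0$ there are functions $B_j$, $j\in\Z$, such that
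$|F_j-B_j|\le\mu$ a.e.\ and $\|V_1(\{B_j\})\|_{L^1}\le A^2/\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
The series \eqref{F} converges absolutely in $L^2$, hence a.e. A nondecreasing
change of index does not increase $V_q$, so (i) follows from \eqref{lep} and
the triangle inequality.

For (ii), consider first a single martingale $\{\E_kh\}$. Since
$|\E_kh|\le2^{-kn/2}\|h\|_{L^2}$, there is $k_0$ with $|\E_kh|\le\mu$ for all
$k\ge k_0$. Put $b_k=0$ for $k\ge k_0$, and define by downward induction
\[
b_k:=\begin{cases}
\E_kh&\text{where }|\E_kh-b_{k+1}|>\mu,\\
b_{k+1}&\text{elsewhere.}
\end{cases}
\]
Then $|\E_kh-b_k|\le\mu$. On each dyadic cube of side $2^k$ the function
$b_k-b_{k+1}$ is constant, and if this constant is not zero, then $h-b_k$ has
mean zero on the cube. Hence
\[
\|h-b_{k+1}\|_{L^2}^2=\|h-b_k\|_{L^2}^2+\|b_k-b_{k+1}\|_{L^2}^2.
\]
Each nonzero value of $|b_k-b_{k+1}|$ exceeds $\mu$, so telescoping yields
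\[
\|V_1(\{b_k\})\|_{L^1}\le\frac1\mu\sum_k\|b_k-b_{k+1}\|_{L^2}^2
\le\frac{\|h\|_{L^2}^2}{\mu}.
\]
In general, apply this to each $h_\alpha\ne0$ with
$\mu_\alpha=\mu\|h_\alpha\|_{L^2}/A$ in place of $\mu$. Call the resulting
functions $b^\alpha_k$, and put $B_j=\sum_\alpha b^\alpha_{k_\alpha(j)}$. Then
$|F_j-B_j|\le\sum_\alpha\mu_\alpha=\mu$, and
$\|V_1(\{B_j\})\|_{L^1}\le\sum_\alpha\|h_\alpha\|_{L^2}^2/\mu_\alpha=A^2/\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}---The dyadic truncations}\label{s3}

We may assume that $\|\omega^{1/2}\|_{\Dini}<\infty$. The function $\D_kf$ is
constant on dyadic cubes of side $2^k$ and has mean zero on those of side
$2^{k+1}$. We apply Lemma \ref{scale}(b) with $m=b$ if $b\ge0$, and Lemma
\ref{scale}(a) with $m=|b|-1$ if $b<0$. Since $\eta_{|b|-1}\le2\eta_b$ in the
latter case, this gives
\begin{equation}\label{key}
\|V_{2,j}\D_{j+b}f\|_{L^2}\lesssim\eta_b\|\D_{j+b}f\|_{L^2},\qquad j,b\in\Z.
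\end{equation}
The operator $\sigma_j=T_{2^j}-T_{2^{j+1}}$ satisfies
$|\sigma_jg|\le V_{2,j}g$, so $\|\sigma_j\D_{j+b}\|\lesssim\eta_b$. Its adjoint
is the same operator for the kernel $\overline{K(y,x)}$, which also satisfies
\eqref{size}--\eqref{cancel}, so $\|\D_{j+a}\sigma_j\|\lesssim\eta_a$.
Consequently
\[
\|\D_{j+a}\sigma_j\D_{j+b}\|\lesssim\min\{\eta_a,\eta_b\}
\le\eta_a^{1/2}\eta_b^{1/2}.
\]
For $a,b\in\Z$ define
\[
h_{a,b}:=\sum_{j\in\Z}\D_{j+a}\sigma_j\D_{j+b}f.
\]
The terms of this series are orthogonal, and therefore
\[
\|h_{a,b}\|_{L^2}^2\lesssim\eta_a\eta_b\sum_{j}\|\D_{j+b}f\|_{L^2}^2
=\eta_a\eta_b\|f\|_{L^2}^2.
\]
By \eqref{eta},
\begin{equation}\label{A}
A:=\sum_{a,b}\|h_{a,b}\|_{L^2}
\lesssim\big(1+\|\omega^{1/2}\|_{\Dini}^2\big)\|f\|_{L^2}.
\end{equation}
The sequence $F_j:=\sum_{a,b}\E_{j+a}h_{a,b}$ is thus of the form \eqref{F}.
Moreover $\D_{j+a}h_{a,b}=\D_{j+a}\sigma_j\D_{j+b}f$, and summing over $a$ and
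$b$ gives
\begin{equation}\label{incr}
F_j-F_{j+1}=\sigma_jf,\qquad j\in\Z.
\end{equation}
In other words, $\{F_j\}$ and $\{T_{2^j}f\}$ have the same increments.

\section{Proof of Theorem \ref{main}---The short variation and the conclusion}
\label{s4}

For $t>0$ let $j(t)$ be the integer with $2^{j(t)}\le t<2^{j(t)+1}$, and put
$R_t:=T_tf-T_{2^{j(t)}}f$. By \eqref{incr}, for a.e.\ $x$ and all $s,t>0$,
\begin{equation}\label{split}
T_tf-T_sf=(F_{j(t)}-F_{j(s)})+(R_t-R_s).
\end{equation}

\subsection{The short variation}
Consider the increments of $\{R_t\}$ along an increasing sequence. The squares
of those with both endpoints in $[2^j,2^{j+1})$ add up to at most
$(V_{2,j}f)^2$. Any other increment satisfies
$|R_t-R_s|^2\le2(V_{2,j(s)}f)^2+2(V_{2,j(t)}f)^2$, and each $j$ occurs in at
most two increments of this kind. Hence
$V_2(\{R_t\})^2\le5\sum_j(V_{2,j}f)^2$.

The operator $V_{2,j}$ is sublinear, and it is bounded on $L^2$ by
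\eqref{trivial}. Expanding $f=\sum_b\D_{j+b}f$ and using \eqref{key} and
Minkowski's inequality, we get
\begin{equation}\label{short}
\|V_2(\{R_t\})\|_{L^2}
\lesssim\Big(\sum_j\Big(\sum_b\eta_b\|\D_{j+b}f\|_{L^2}\Big)^2\Big)^{1/2}
\le\Big(\sum_b\eta_b\Big)\|f\|_{L^2}.
\end{equation}

\subsection{The variational estimate}
By \eqref{split}, $V_q(\mathcal Tf)\le V_q(\{F_j\})+V_2(\{R_t\})$. Lemma
\ref{mart}(i) gives
\begin{equation}\label{var2}
\|V_q(\mathcal Tf)\|_{L^2}\lesssim A+\|V_2(\{R_t\})\|_{L^2}.
\end{equation}

\subsection{The jump estimate}
Fix $\lambda>0$ and take $\{B_j\}$ from Lemma \ref{mart}(ii) with
$\mu=\lambda/4$. At a point where $|T_tf-T_sf|>\lambda$, the identity
\eqref{split} and the inequality $u\le\lambda/4+u^2/\lambda$ give
\[
\lambda<\frac\lambda2+|B_{j(t)}-B_{j(s)}|+\frac\lambda4
+\frac{|R_t-R_s|^2}{\lambda}.
\]
Summing over consecutive jumps yields
$\lambda^2N_\lambda(\mathcal Tf)\le4\lambda V_1(\{B_j\})+4V_2(\{R_t\})^2$.
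After integration,
\begin{equation}\label{jump2}
\big\|\lambda\sqrt{N_\lambda(\mathcal Tf)}\big\|_{L^2}^2
\le16A^2+4\|V_2(\{R_t\})\|_{L^2}^2.
\end{equation}
Inserting \eqref{A}, \eqref{short} and \eqref{eta} into \eqref{jump2} and
\eqref{var2} proves \eqref{jump} and \eqref{var}.\qed

\section{Proof of Theorem \ref{dini}---The Dini condition}\label{s5}

The estimates \eqref{key} and \eqref{short} need only
$\|\omega\|_{\Dini}<\infty$. By Section \ref{s4} and \eqref{eta}, it is
therefore enough to find a sequence of the form \eqref{F} that satisfies
\eqref{incr} and has $A\lesssim(\sum_m\eta_m)\|f\|_{L^2}$. We group the scales
as in \cite[Section 2]{Li}, with martingale projections in place of Fourier
projections.

For $m\ge0$ let $P_j^m:=\E_{j-m}-\E_{j+m}=\sum_{j-m\le k<j+m}\D_k$. Since
$I-P_j^m=(I-\E_{j-m})+\E_{j+m}$, Lemma \ref{scale} for $K$ and for
$\overline{K(y,x)}$ gives
\[
\|\sigma_j-P_j^m\sigma_jP_j^m\|
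\le\|(I-P_j^m)\sigma_j\|+\|\sigma_j(I-P_j^m)\|\lesssim\eta_m.
\]
Put $m_r=2^r-1$. As $P_j^0=0$ and $\eta_m$ decreases to zero, we may write
\[
\sigma_j=\sum_{r\ge0}U_j^r,\qquad
U_j^r:=P_j^{m_{r+1}}\sigma_jP_j^{m_{r+1}}-P_j^{m_r}\sigma_jP_j^{m_r},\qquad
\|U_j^r\|\lesssim\eta_{m_r}.
\]
Fix $r$, let $N=m_{r+1}$, and let $\rho\subset\Z$ be a residue class modulo
$2N$. The projections $P_j^N$ with $j\in\rho$ are mutually orthogonal, and
$U_j^r=P_j^NU_j^rP_j^N$. Thus $h_{r,\rho}:=\sum_{j\in\rho}U_j^rf$ satisfies
$\|h_{r,\rho}\|_{L^2}\lesssim\eta_{m_r}\|f\|_{L^2}$, and
\[
A:=\sum_{r,\rho}\|h_{r,\rho}\|_{L^2}
\lesssim\sum_{r\ge0}2^r\eta_{2^r-1}\|f\|_{L^2}
\lesssim\sum_{m\ge0}\eta_m\|f\|_{L^2}.
\]
Finally, let $k_{r,\rho}(j):=\min\{i\in\rho:i\ge j\}-N$, which is nondecreasing
in $j$. The operator $\E_{k_{r,\rho}(j)}-\E_{k_{r,\rho}(j+1)}$ equals $P_j^N$
if $j\in\rho$, and it vanishes otherwise. For $j\in\rho$ we have
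$P_j^Nh_{r,\rho}=U_j^rf$. Hence
$F_j:=\sum_{r,\rho}\E_{k_{r,\rho}(j)}h_{r,\rho}$ satisfies
$F_j-F_{j+1}=\sum_rU_j^rf=\sigma_jf$, which is \eqref{incr}.\qed

\end{document}
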